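\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tB}{\tilde B}
\newcommand{\tD}{\tilde D}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Motivic characteristic classes of quadratic bundles}
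\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $B_n$ denote the stack of rank $n$ vector bundles with a nondegenerate symmetric bilinear form. Following \cite{D}, we call these \dfn{quadratic bundles}. When $2$ is invertible, $B_n$ is the \'etale classifying space $BO_n$, and it is modelled by the Grassmannian $\OGr_n(\A^\infty)$ of nondegenerate $n$-planes in an infinite split form. Computing its motivic cohomology is the problem that motivated Dugger's work \cite{D} on equivariant Grassmannians, and it is left open there. We solve it over an arbitrary base and with integer coefficients. Over every field of characteristic not $2$ we also determine the integral motive of $BSO_n$ and the mod $2$ cohomology rings of the finite Grassmannians $\OGr_k(\A^N)$.

The closest earlier work concerns mod $2$ coefficients over $\C$. There Yagita \cite{Y} computed the cohomology of $BO_n$, $BSO_{2m+1}$ and $BSO_4$, and Harada and Nakada \cite{HN} treated all $BSO_{2m}$. Integrally the Chow rings are known \cite{F,MV,Pa,T}, and Port \cite{Po} has computed the motivic cohomology of $BSO_4$. Smirnov and Vishik \cite{SV} work over general fields, but with the Nisnevich classifying space, which sees only locally split forms and has different cohomology.

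\medskip

Let $S$ be a smooth scheme over a field or over $\Z$, and put $\M=H^{*,*}(S;\Z/2)$. The unit $-1$ determines classes $\tau\in\M^{0,1}$ and $\rho\in\M^{1,1}$. The cohomology of $B_1=B\mu_2$ is $\M[a,b]/(a^2=\rho a+\tau b)$, where $a$ and $b$ have bidegrees $(1,1)$ and $(2,1)$. For a partition $\lambda$ put $|\lambda|=\sum\lambda_i$ and $w(\lambda)=\sum\lceil\lambda_i/2\rceil$.

\begin{thm}\label{th:mod2}
Orthogonal sum induces an isomorphism of rings
\[ H^{*,*}(B_n;\Z/2)\longrightarrow\bigl[H^{*,*}(B_1;\Z/2)^{\otimes n}\bigr]^{\Sigma_n}. \]
This ring is free over $\M$, with one generator $m_\lambda$ in bidegree $(|\lambda|,w(\lambda))$ for each partition $\lambda$ with at most $n$ parts.
\end{thm}

The case $S=\Spec\C$ is \cite[Theorem 8.1]{Y}. Our proof makes no comparison with singular or \'etale cohomology, and it allows characteristic $2$. Over $\R$ it also yields the main theorem of \cite{D}; see Section~\ref{se:connections}. The reason behind the result is a motivic version of the Schubert decomposition of $\Gr_n(\R^\infty)$.

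\begin{thm}\label{th:cells}
In the stable motivic homotopy category of $\Z$, the spectrum $\Sigma^\infty_+B_n$ has a cell structure with exactly one cell $S^{|\lambda|,w(\lambda)}$ for each partition $\lambda$ with at most $n$ parts.
\end{thm}

The integral results need some notation. We record the bidegree $(p,q)$ by the monomial $x^qz^{p-q}$ and put $y=xz$. Thus $x$, $y$, $z$ stand for $(1,1)$, $(2,1)$, $(1,0)$. Write $[A]$ for the Poincar\'e series of $A$, and put $(y)_j=\prod_{i=1}^j(1-y^i)$. Let $L_n$ be the ring of $\Sigma_n$-invariants in $(\F_2[a,b]/(a^2))^{\otimes n}$. Let $P_n$ be the polynomial ring on the even Chern classes $c_{2i}$ with $2\le 2i\le n$; its coefficients will be clear from context. Then
\[ [L_n]=\sum_{j=0}^n\frac{x^j}{(y)_j(y)_{n-j}},\qquad [P_n]=\prod_{1\le i\le n/2}\frac1{1-y^{2i}}. \]
For a motive $N$, let $P_n\otimes N$ be the sum of one copy of $N(d)[2d]$ for each monomial of $P_n$ in bidegree $(2d,d)$. For a series $f$, let $T(f)$ be the direct sum in which the multiplicity of $\Z/2(q)[p]$ is the coefficient of $x^qz^{p-q}$ in $f$.

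\begin{thm}\label{th:O}
Over $\Z$, and hence over every base, the motive of $B_n$ is
\[ M(B_n)\simeq(P_n\otimes\Z)\ \oplus\ T\Bigl(\frac{[L_n]-[P_n]}{1+z}\Bigr). \]
\end{thm}

For the special orthogonal groups a new kind of summand appears. Over a field of characteristic not $2$, define motives $\cF_j$ by
\[ \cF_0=\Z,\qquad \cF_{j+1}=\operatorname{fibre}\bigl(u_j\colon\cF_j\to\Z/2(j+1)\bigr), \]
where $u_j$ is the only nonzero map with this source and target (Lemma~\ref{le:F}). The map $\cF_j\to\Z$ is \'etale-locally the inclusion of $2^j\Z$. Define two further series by
\[ [W_n]=\begin{cases}(1+z)x^n[P_n]&n\text{ even},\\0&n\text{ odd},\end{cases}
\qquad [A_n]=\frac{(1-y)[L_n]-[W_n]}{1+x}. \]

\begin{thm}\label{th:SO}
Let $F$ be a field of characteristic not $2$, let $SO_n$ be the split group over $F$, and put $T_n=T\bigl(([A_n]-[P_n])/(1+z)\bigr)$. Then
\begin{align*}
M(BSO_n)&\simeq(P_n\otimes\Z)\oplus T_n&&\text{if $n$ is odd},\\
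M(BSO_n)&\simeq(P_n\otimes\Z)\oplus\bigl(P_n\otimes\cF_{m-1}(m)[2m]\bigr)\oplus T_n&&\text{if $n=2m\ge2$}.
\end{align*}
\end{thm}

So the Euler class of an oriented quadratic bundle naturally takes values in $\cF_{m-1}(m)[2m]$. This accounts for the factor $2^{m-1}$ in the Chow class of Edidin and Graham \cite{EG}. It also accounts for the $\tau$-torsion found over $\C$ in \cite{HN,Y}, and shows that this torsion depends on the field.

\begin{cor}\label{co:torsion}
The $\tau$-power torsion in $H^{*,*}(BSO_{2m};\Z/2)$ is a free module over $(K^M_*(F)/2)\otimes P_{2m}$ if $-1$ is a square in $F$, with one generator in bidegree $(2m,m+i)$ for each $0\le i\le m-2$. If $F=\R$, it is a free module over $\F_2\otimes P_{2m}$ with generators in these bidegrees for even $i$ only.
\end{cor}

Finally, give $\A^N$ its split form, and write $N=2d+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $w_i=m_{(1^i)}$ be the $i$th Stiefel--Whitney class.

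\begin{thm}\label{th:finite}
Over a field of characteristic not $2$, the map
\[ H^{*,*}(B_k;\Z/2)\longrightarrow H^{*,*}(\OGr_k(\A^N);\Z/2) \]
is onto. Its kernel is the $\tau$-saturation of the ideal of relations expressing that $\sum_iw_it^{k-i}$ divides $t^{d+\varepsilon}(t+\rho)^d$. The target is free over $\M$, with a basis counted by
\[ \sum_{2r+s=k}y^{r(l+\varepsilon)}\frac{(y)_d\,[L_s]}{(y)_r(y)_l}\ +\ \varepsilon\sum_{2r+s=k-1}y^{l(r+1)}\frac{(y)_d\,[L_s]}{(y)_r(y)_l}. \]
Both sums run over nonnegative integers with $r+l+s=d$.
\end{thm}

\begin{remark}
We start from the stratification of the standard representation by the value of the form, as do \cite{HN,MV,Pa,Y}. The new geometric step is to identify the map that glues the two strata. After rescaling the form, it becomes the stabilization map $B_{n-2}\to B_{n-1}$ (Proposition~\ref{pr:key}). Theorems~\ref{th:mod2}, \ref{th:cells}, \ref{th:O} and~\ref{th:SO} are all inductions on the resulting cofibre sequence.
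\end{remark}

\subsection{Open questions}
\begin{enumerate}
\item We do not treat the spin groups. In odd rank the gluing changes the Clifford invariant, and our induction does not close up.
\item Theorems~\ref{th:SO} and~\ref{th:finite} concern split forms. What happens for other forms?
\item What are the attaching maps in Theorem~\ref{th:cells}? We determine only their effect on motives.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{se:background} sets up a test for equivalences of Tate motives, and Section~\ref{se:algebra} contains the algebra we need. The cell structure is built in Section~\ref{se:cells}. Sections~\ref{se:O}, \ref{se:SO} and~\ref{se:finite} treat $B_n$, $BSO_n$ and the finite Grassmannians, in that order. Section~\ref{se:connections} gives an example and the links with equivariant cohomology and Hermitian $K$-theory.

\section{Background on motivic cohomology}\label{se:background}

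By a motive we mean a module over Spitzweck's spectrum $H\Z$ \cite{Sp}. This is an oriented commutative ring spectrum that is stable under base change. On schemes $X$ smooth over a field or over $\Z$ it represents higher Chow groups. In particular $H^{p,q}(X)=0$ if $q<0$ or $p>q+\dim X$, while $\Z(0)=\Z$ and $\Z(1)=\Gm[-1]$. We write $M(X)$ for the motive of $X$, taken reduced when $X$ is a cofibre, and $\beta$ for the mod $2$ Bockstein.

In Sections~\ref{se:SO} and~\ref{se:finite} we also use Voevodsky's theorem \cite{V2}. For $X$ smooth over a field $F$ of characteristic not $2$, the map $H^{p,q}(X;\Z/2)\to H^p_\et(X;\Z/2)$ is bijective for $p\le q$ and injective for $p=q+1$. Moreover $H^{*,*}(F;\Z/2)=(K^M_*(F)/2)[\tau]$.

Let $U_n$ be the scheme of invertible symmetric $n\times n$ matrices, so that $B_n=[U_n/GL_n]$. All our stacks are quotients of smooth schemes by general linear groups. As motivic spaces they are therefore Borel constructions. Purity, invariance under affine bundles, the Thom isomorphism and the projective bundle theorem extend to them from schemes. When $2$ is invertible, the fibres of $\OGr_n(\A^\infty)\to B_n$ are infinite Stiefel varieties of isometric embeddings. These are $\A^1$-contractible \cite[\S5]{ST}, so the map is an equivalence.

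\subsection{Rank one}
The group $H^{1,1}(X;\Z/2)$ classifies rank one quadratic bundles on $X$. Let $a\in H^{1,1}(B_1;\Z/2)$ be the universal class. Its Bockstein $b$ is the first Chern class. The stack $B_1$ is the complement of the zero section in the square of a universal line bundle on $B\Gm$. That square has vanishing Euler class mod $2$, and $a$ restricts to the generator on the fibre $\Gm$. The Gysin sequence therefore gives
\[ M(B_1)/2\simeq\bigoplus_{i\ge0}\Z/2(\lceil i/2\rceil)[i], \]
with cohomology basis $\alpha_{2i}=b^i$, $\alpha_{2i+1}=ab^i$. The relation $a^2=\rho a+\tau b$ holds over $\mathbb Q$ by \cite[Theorem 6.10]{V1}. It holds over $\Z$ because $a$ vanishes at $\langle1\rangle$ and the groups $\M^{0,1}$ and $\M^{1,1}$ of $\Z$ inject into those of $\mathbb Q$.

\subsection{The slice functor}
Let the base be $\Z$ or a field. A \dfn{cell complex} is the colimit of a continuous well-ordered sequence of motives, starting at $0$, whose successive cofibres have the form $\Z(q)[p]$. Cell structures on spectra are defined in the same way. A motive has \dfn{finite type} if it is a retract of a cell complex in which all weights $q$ are nonnegative, each weight occurs finitely often, and $p-q\to\infty$. Such motives are closed under cones. The vanishing of $H^{p,q}(X)$ for $p>q+\dim X$ shows that the sum of such a family of cells is also its product. The same holds for cells reduced mod $2$.

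We use the slice filtration on Tate motives; compare \cite{HK}. Let $f_q$ be the coreflection onto the localizing subcategory generated by the $\Z(i)$ with $i\ge q$. It preserves colimits, fixes $\Z(i)$ for $i\ge q$, and kills $\Z(i)$ for $i<q$. For $M$ of finite type we have $f_qM/f_{q+1}M=C_q(M)\otimes\Z(q)$, where $C_q(M)$ is a perfect complex of abelian groups. The graded functor $C_*$ is exact and symmetric monoidal.

For a finite prime field $\Bbbk$, put $h_{p,q}(M;\Bbbk)=H_p(C_q(M)\otimes\Bbbk)$, and let $h^{p,q}(M;\Bbbk)$ be its dual. We abbreviate the bigraded groups to $h_*$ and $h^*$, and we take $\Bbbk=\F_2$ when no field is named. These theories have long exact sequences and K\"unneth isomorphisms. The natural map $H^{*,*}(X;\Bbbk)\to h^*(X;\Bbbk)$ is a ring map that commutes with Bocksteins. It kills all classes of positive weight that come from the base. For example, $h^*(B_1)=\F_2[a,b]/(a^2)$.

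\begin{lemma}\label{le:test}
A map between motives of finite type is an equivalence if it induces an isomorphism on $h^*(\,\cdot\,;\Bbbk)$ for every finite prime field $\Bbbk$.
\end{lemma}

\begin{proof}
Let $M$ be the cone. Each $C_q(M)$ is perfect and acyclic modulo every prime, so it vanishes. Hence $M=f_qM$ for all $q$. Thus $M$ is a retract of a complex in which $p'-q'$ is as large as we please on all cells $\Z(q')[p']$. It follows that $\Hom(\Z(j)[i],M)=0$ for all $i$ and $j$. Since $M$ is generated by Tate objects, $M=0$.
\end{proof}

\section{Two differentials on the ring of invariants}\label{se:algebra}

We pad partitions with zeros so that they have $n$ entries. The ring $L_n$ has a basis of orbit sums $m_\lambda$ of the monomials $\alpha_{\lambda_1}\otimes\cdots\otimes\alpha_{\lambda_n}$. Here $w_i=m_{(1^i)}$ and $c_i=m_{(2^i)}$. Sorting partitions by whether the smallest entry is $0$, $1$, or at least $2$ gives
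\begin{equation}\label{eq:rec}
(1-y^n)[L_n]=[L_{n-1}]+x\bigl([L_{n-1}]-[L_{n-2}]\bigr),\qquad [L_{-1}]=0.
\end{equation}

There are two differentials on $L_n$. One is the derivation $\beta$ with $\beta a=b$. The other is multiplication by $w_1$. Since $\beta w_1=c_1$, they commute on $L_n/c_1$. Put $\bar L_n=L_n/(w_1,c_1)$. Let $W_n\subseteq\bar L_n$ be the $w_1$-homology of $L_n/c_1$, and put $A_n=\bar L_n/W_n$.

\begin{lemma}\label{le:algebra}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The $\beta$-homology of $L_n$ is $P_n$.
\item[(b)] If $n$ is odd then $W_n=0$. If $n$ is even then $W_n$ is the free $P_n$-module on $w_n$ and $\beta w_n$. The series of $W_n$ and $A_n$ are those in the introduction.
\item[(c)] The $\beta$-homology of $A_n$ is $P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_i$ be the multiplicity of $i$ in $\lambda$, and let $\lambda^{(i)}$ result from changing one entry $i$ to $i+1$. Then
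\[ \beta m_\lambda=\sum_{i\text{ odd},\ k_i>0}(k_{i+1}+1)m_{\lambda^{(i)}},\qquad
w_1m_\lambda=\sum_{i\text{ even},\ k_i>0}(k_{i+1}+1)m_{\lambda^{(i)}}. \]
So for either differential, $\bigoplus_nL_n$ is a tensor product of complexes indexed by pairs $(i,i+1)$. For $\beta$ there is one more factor, with zero differential, recording $k_0$. Each pair contributes a complex with basis $(k,k')$ and differential $(k,k')\mapsto(k'+1)(k-1,k'+1)$. Its homology has basis $(0,k')$ with $k'$ even.

Hence the $\beta$-homology has a basis of those $m_\lambda$ whose nonzero entries are even and have even multiplicities. Every other $m_\lambda$ with only even entries is a boundary. The listed $m_\lambda$ are exactly the leading terms, in dominance order, of the monomials in $P_n$. This proves (a).

Likewise, the $w_1$-homology of $L_n$ has a basis of those $m_\lambda$ whose entries are all odd, with even multiplicities. It is zero for odd $n$, and by the same triangularity it is $P_nw_n$ for even $n$. Applying $\beta$ to $w_1w_n=0$ gives $c_1w_n=w_1\beta w_n$. As $c_1$ is not a zero divisor, the long exact sequence for $L_n/c_1$ now gives the description of $W_n$. The exact sequence
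\[ 0\to A_n\xrightarrow{\ w_1\ }L_n/c_1\to\bar L_n\to0 \]
gives $(1-y)[L_n]=(1+x)[A_n]+[W_n]$. This proves (b).

By (a) and $\beta w_1=c_1$, the $\beta$-homology of $L_n/c_1$ is $P_n\oplus P_nw_1$. Since $W_n$ is $\beta$-acyclic, $A_n$ and $\bar L_n$ have the same $\beta$-homology $K$. We get a long exact sequence
\[ \cdots\to K\xrightarrow{\ w_1\ }P_n\oplus P_nw_1\to K\xrightarrow{\ \delta\ }K\to\cdots \]
in which $\delta$ has bidegree $(0,-1)$. Multiplication by $w_1$ shows that $P_n$ injects into $K$. Exactness then shows that $w_1$ has image $P_nw_1$, that $K=P_n\oplus\ker w_1$, and that $\delta$ maps $\ker w_1$ isomorphically to itself. Weights are bounded below, so $\ker w_1=0$.
\end{proof}

\section{Schubert cells for quadratic bundles}\label{se:cells}

In this section the base is $\Z$. For a unit $t$, let $tE$ denote the quadratic bundle $E$ with its form multiplied by $t$. Define $\iota\colon B_{n-1}\to B_n$ by $\iota(E)=\langle1\rangle\perp E$, and let $D_n$ be its cofibre. We take $B_{-1}=\emptyset$, so $D_0=S^0$.

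Let $V$ be the universal bundle on $B_n$, and let $B_n^\circ$ be the complement of its zero section. Thus $B_n^\circ$ classifies pairs $(E,v)$ with $v$ nowhere zero. Define
\[ \theta\colon\Gm\times B_{n-1}\to B_n^\circ,\qquad(t,E)\mapsto\bigl(\langle t\rangle\perp(-t)E,\ e_1\bigr). \]
If $\xi$ is a vector bundle on $BGL_n$, a superscript $\xi$ denotes the Thom spectrum of its pullback. Scaling a form does not change the underlying bundle, so $\theta^*\xi$ is pulled back from $B_{n-1}$.

\begin{prop}\label{pr:key}
For $n\ge1$ there is a cofibre sequence
\[ B_{n-1}^\xi\xrightarrow{\ \theta(1,\,\cdot\,)\ }(B_n^\circ)^\xi\longrightarrow\Sigma^{1,1}D_{n-1}^\xi. \]
The composite of $\theta$ with the second map is the quotient map $(\Gm)_+\wedge B_{n-1}^\xi\to\Gm\wedge D_{n-1}^\xi$.
\end{prop}

\begin{proof}
Let $f\colon B_n^\circ\to\A^1$ send $(E,v)$ to the value of the form on $(v,v)$. On the atlas $U_n\times(\A^n\setminus0)$ this is a nonzero linear function of the matrix for each $v$, in every characteristic. So $f$ is smooth. Taking the orthogonal complement of $v$ shows that $\theta$ is an isomorphism onto $f^{-1}(\Gm)$.

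Let $H_t$ be the plane with Gram matrix $\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$. When $t$ is a unit, the basis $e_1$, $e_1-te_2$ identifies it with $\langle t\rangle\perp\langle-t\rangle$. Hence the square
\[ \xymatrix{
\Gm\times B_{n-2}\ar[r]^\gamma\ar[d]_{1\times\iota}&\A^1\times B_{n-2}\ar[d]^\mu\\
\Gm\times B_{n-1}\ar[r]^-\theta&B_n^\circ
} \]
commutes, where $\gamma(t,E)=(t,(-t)E)$ and $\mu(t,E)=(H_t\perp E,e_1)$. The map $\mu$ is a map over $\A^1$, and both horizontal maps are the inclusions of the locus over $\Gm$.

We claim that $\mu$ is an equivalence on the fibres over $0$, also after twisting by $\xi$. The choices of a vector $v'$ that pairs to $1$ with $v$ form an affine bundle over $f^{-1}(0)$. Its total space is $\A^1\times B_{n-2}$: one records the value of the form on $(v',v')$ and the orthogonal complement of $v$ and $v'$. The map $\mu(0,\,\cdot\,)$ is the zero section followed by the projection, which proves the claim.

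By purity, the two horizontal cofibres are the $\Sigma^{2,1}$-suspensions of the fibres over $0$. So the square becomes a pushout after applying $(\,\cdot\,)^\xi$. Therefore the cofibre of $\mu$ is $(\Gm)_+\wedge D_{n-1}^\xi$. The restriction of $\gamma$ to $t=1$ is an equivalence. So the cofibre of $\theta(1,\,\cdot\,)$ is that of the inclusion $D_{n-1}^\xi\to(\Gm)_+\wedge D_{n-1}^\xi$ at $t=1$, as required.
\end{proof}

The composite $B_{n-1}\to B_n^\circ\to B_n$ is $\iota$ preceded by the automorphism $E\mapsto(-1)E$. So the octahedral axiom gives a second cofibre sequence
\begin{equation}\label{eq:D}
\Sigma^{1,1}D_{n-1}^\xi\longrightarrow D_n^\xi\longrightarrow B_n^{\xi\oplus V}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:cells}]
We prove by induction on $n$ that, for every $\xi$, the spectrum $B_n^\xi$ has cells indexed by partitions with at most $n$ parts, and $D_n^\xi$ has cells indexed by partitions with exactly $n$ parts. Their bidegrees are $(|\lambda|,w(\lambda))+\operatorname{rank}(\xi)\cdot(2,1)$. The case $n=0$ is clear.

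By Proposition~\ref{pr:key}, $(B_n^\circ)^\xi$ has cells indexed by partitions with $n$ entries whose smallest entry is $0$ or $1$. Let $X_j$ be the complement of the zero section in $V^{\oplus j}$. The colimit of the $X_j$ is equivalent to $B_n$, because $\A^\infty\setminus0$ is contractible. Purity gives
\begin{equation}\label{eq:filt}
X_{j+1}^\xi/X_j^\xi\simeq(B_n^\circ)^{\xi\oplus V^{\oplus j}}.
\end{equation}
Twisting by $V$ adds $(2n,n)$ to bidegrees, which is the effect of adding $2$ to every entry of a partition. This proves the claim for $B_n^\xi$. The claim for $D_n^\xi$ then follows from \eqref{eq:D}.
\end{proof}

Since $|\lambda|/2\le w(\lambda)\le(|\lambda|+n)/2$, the motive $M(B_n)$ has finite type.

\section{Proof of the main theorems for $B_n$}\label{se:O}

Put $R_n=h_*(B_n)$. Orthogonal sum makes $\bigoplus_nR_n$ a commutative ring. Let $e_i\in R_1$ be dual to $\alpha_i$. The image of $h_*(\Gm)\to R_1$ is spanned by $e_0$ and $e_1$, and $\iota_*$ is multiplication by $e_0$.

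\begin{prop}\label{pr:homology}
The map $\phi\colon\F_2[e_0,e_1,\dots]\to\bigoplus_nR_n$ is an isomorphism. Dually, $h^*(B_n)=L_n$. Also $h^*(B_n^\circ)=L_n/c_n$.
\end{prop}

\begin{proof}
Assume that $\phi$ is an isomorphism in ranks below $n$. Then $R_{n-2}\to R_{n-1}$ is injective, so $R_{n-1}\to h_*(D_{n-1})$ is onto. By Proposition~\ref{pr:key}, $\theta_*$ is onto and there is a short exact sequence
\[ 0\to R_{n-1}\to h_*(B_n^\circ)\to h_*(\Sigma^{1,1}D_{n-1})\to0. \]
So $[h_*(B_n^\circ)]=(1-y^n)[L_n]$ by \eqref{eq:rec}. Up to an automorphism of its source, $\Gm\times B_{n-1}\to B_n$ is the orthogonal sum map. Hence the image of $h_*(B_n^\circ)\to R_n$ is $e_0R_{n-1}+e_1R_{n-1}$, which lies in the image of $\phi$.

By the Gysin sequence, this image is the kernel of the cap product $\Delta\colon R_n\to R_n$ with $c_n$. The Whitney formula gives
\[ \Delta(e_{i_1}\cdots e_{i_n})=e_{i_1-2}\cdots e_{i_n-2}, \]
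where $e_i=0$ for $i<0$. So $\Delta$ maps $\operatorname{im}\phi$ onto itself. Let $r\in R_n$. By induction on the weight, $\Delta r\in\operatorname{im}\phi$. Then $\Delta r=\Delta r'$ for some $r'\in\operatorname{im}\phi$, and $r-r'\in\ker\Delta\subseteq\operatorname{im}\phi$. Thus $\phi$ is onto in rank $n$.

It follows that $\Delta$ is onto, so the Gysin sequence is short exact. This gives $(1-y^n)[R_n]=(1-y^n)[L_n]$. Hence $\phi$ is bijective, and the other statements follow by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mod2}]
For each partition $\lambda$, take the summand of $M(B_1^n)/2$ dual to $\alpha_{\lambda_1}\otimes\cdots\otimes\alpha_{\lambda_n}$. These give maps of $H\Z/2$-modules
\begin{equation}\label{eq:split}
\bigoplus_\lambda\Z/2(w(\lambda))[|\lambda|]\longrightarrow M(B_1^n)/2\longrightarrow M(B_n)/2.
\end{equation}
By Proposition~\ref{pr:homology} the composite is an equivalence on each $C_q$. By Lemma~\ref{le:test} it is an equivalence over $\Z$, and therefore over $S$. So a class on $B_n$ is determined by the coefficients of the sorted monomials in its restriction to $B_1^n$, and these coefficients are arbitrary. The same is true of an invariant class on $B_1^n$, since $\Sigma_n$ permutes the monomial basis. This proves the theorem, with $m_\lambda$ the class restricting to the orbit sum.
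\end{proof}

\begin{prop}\label{pr:odd}
If $\Bbbk$ has odd characteristic, then $h^*(B_n;\Bbbk)=P_n$.
\end{prop}

\begin{proof}
By induction, the cohomology of $B_{n-1}$ and $B_{n-2}$ is generated by Chern classes. So Proposition~\ref{pr:key} gives
\[ [h^*(B_n^\circ;\Bbbk)]=[P_{n-1}]+x\bigl([P_{n-1}]-[P_{n-2}]\bigr),\qquad [P_{-1}]=0. \]
If $n$ is even, this says that $h^*(B_n^\circ;\Bbbk)=P_{n-1}$. Restriction from $B_n$ is then onto, so $c_n$ is injective on $h^*(B_n;\Bbbk)$ with cokernel $P_{n-1}$. The claim follows.

If $n$ is odd, the series equals $(1+xy^{n-1})[P_{n-1}]$. Since $V\cong V^*$ we have $2c_n=0$, so the Gysin sequence shows that it also equals $(1+xy^{n-1})[h^*(B_n;\Bbbk)]$. Hence the surjection $h^*(B_n;\Bbbk)\to P_{n-1}=P_n$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:O}]
By Lemma~\ref{le:algebra}(a) there are homogeneous $f_i\in L_n$ such that the $f_i$, the $\beta f_i$ and the monomials of $P_n$ form a basis. They are counted by $([L_n]-[P_n])/(1+z)$. Lift the $f_i$ to $H^{*,*}(B_n;\Z/2)$ using Theorem~\ref{th:mod2}. These lifts and the integral monomials in the even Chern classes define a map from $M(B_n)$ to the stated sum.

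The group $h^*(\Z/2(q)[p])$ has as a basis the fundamental class and its Bockstein. So the map is an isomorphism on $h^*$. It is an isomorphism in odd characteristic by Proposition~\ref{pr:odd}. Now apply Lemma~\ref{le:test}.
\end{proof}

\begin{remark}
Let $\tilde\beta$ be the integral Bockstein. The proof shows that each class in $H^{*,*}(B_n;\Z)$ is uniquely the sum of a polynomial in the even Chern classes over $H^{*,*}(S;\Z)$ and a class $\sum_i\tilde\beta(s_if_i)$ with $s_i\in\M$. Products are determined by Theorem~\ref{th:mod2} and the rule $g\cdot\tilde\beta(f)=\tilde\beta(gf)$.
\end{remark}

We will also need a relative form of Theorem~\ref{th:mod2}. For a vector bundle $E$ on $X$, let $U(E)\to X$ be the scheme of nondegenerate symmetric forms on $E$.

\begin{prop}\label{pr:relative}
Let $E$ have rank $n$, and let $X$ be smooth over a field or over $\Z$. Then $H^{*,*}(U(E);\Z/2)$ is free over $H^{*,*}(X;\Z/2)$. It has a basis of characteristic classes of the tautological form, counted by $(y)_n[L_n]$, and
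\[ H^{p,q}(U(E);\Z/2)\cong\bigoplus_{j=0}^nH^{p-j,q-j}(\Gr_j(E);\Z/2). \]
\end{prop}

\begin{proof}
Send $g\in\M[b_1,\dots,b_n]^{\Sigma_j\times\Sigma_{n-j}}$ to the sum of the translates of $a_1\cdots a_jg$ by the cosets of $\Sigma_j\times\Sigma_{n-j}$. This is an isomorphism of $\M[c_1,\dots,c_n]$-modules onto the span of the $m_\lambda$ with exactly $j$ odd entries. The source is free on the Schur polynomials that give the standard basis for the cohomology of $\Gr_j(E)$. We thus obtain a basis of $H^{*,*}(B_n;\Z/2)$ over $\M[c_1,\dots,c_n]$ in the required bidegrees.

Up to an affine bundle, $[U_n/\Gm^n]$ is the full flag bundle of $V$. Its cohomology is therefore free on the same classes over $\M[t_1,\dots,t_n]$, where the $t_i$ are the Chern roots. The $n$ Gysin sequences for the torsor $U_n\to[U_n/\Gm^n]$ show that these classes restrict to an $\M$-basis for $U_n$. Taking $S=X$ proves the proposition when $E$ is trivial. The general case follows by Mayer--Vietoris.
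\end{proof}

\section{The special orthogonal groups}\label{se:SO}

In this section the base is a field $F$ of characteristic not $2$. We begin with the motives $\cF_j$.

\begin{lemma}\label{le:F}
For each $j\ge0$ the following hold.
\begin{enumerate}
\item[(a)] The group $H^{0,j+1}(\cF_j;\Z/2)$ has order $2$. \'Etale-locally $\cF_j\simeq\Z$, and the nonzero element $u_j$ is reduction mod $2$.
\item[(b)] The group $H^{1,j+1}(\cF_j;\Z/2)$ injects into \'etale cohomology.
\item[(c)] If $j\ge1$, the composite $\Z/2(j)[-1]\to\cF_j\to\Z/2(j+1)$ is $\tau\beta+j\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $\cF_j$ is \'etale-locally $\Z$, and it has cells $\Z(q)[p]$ with $q\le j$ and $p\in\{0,-1\}$. For such a cell, the map from mod $2$ cohomology in weight $j+1$ to \'etale cohomology is bijective in degrees at most $0$ and injective in degree $1$. The same therefore holds for $\cF_j$. This gives (a) and (b). The fibre of $\Z\to\Z/2$ is again $\Z$, so the induction continues.

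For the same reason, the composite in (c) can be computed \'etale-locally. There it is the Bockstein $\beta_0$ of the constant sheaf $\Z/4$. The motivic Bockstein in weight $j$ is that of $\mu_4^{\otimes j}$, which is $\beta_0+j\rho$. This gives (c).
\end{proof}

Put $\cE_m=\cF_{m-1}(m)[2m]$, and let $u\colon\cE_m\to\Z/2(2m)[2m]$ be the twist of $u_{m-1}$. By definition, the cofibre of $u$ is $\cE_{m+1}(-1)[-1]$. All cells of $\cE_m$ have weight less than $2m$, so $u$ induces zero on $h^*$. Consequently
\begin{equation}\label{eq:E}
[h^*\cE_{m+1}]=y\,[h^*\cE_m]+(1+z)x^{2m+1}.
\end{equation}

Let $\tB_n=BSO_n$. This is the double cover of $B_n$ classifying forms $E$ with an isometry $\det E\cong\langle(-1)^{\lfloor n/2\rfloor}\rangle$. Map $\tB_{n-1}$ to $\tB_n$ by $E\mapsto\langle1\rangle\perp(-1)^{n-1}E$, and let $\tD_n$ be the cofibre.

If $n$ is odd, then $O_n=SO_n\times\mu_2$ and so $B_n\cong\tB_n\times B_1$. Hence $M(\tB_n)$ has finite type. The classes $a$ and $b$ of the second factor give $w_1$ and $c_1$ in $h^*(B_n)$. By the K\"unneth formula,
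\[ h^*(\tB_n)=\bar L_n=A_n,\qquad h^*(\tB_n;\Bbbk)=P_n\quad\text{in odd characteristic}. \]
Lemma~\ref{le:algebra}(c) and the proof of Theorem~\ref{th:O} now give the odd case of Theorem~\ref{th:SO}.

If $n$ is even, the determinant of $\langle t\rangle\perp(-t)E$ is $-t^n\det E$, and $t^n$ has the square root $t^{n/2}$. So the double cover pulls back along $\theta$ to $\Gm\times\tB_{n-1}$. Pulling back the whole square in the proof of Proposition~\ref{pr:key}, we obtain triangles
\begin{gather}
M(\tB_{n-1})\to M(\tB_n^\circ)\to M(\tD_{n-1})(1)[1],\label{eq:SO1}\\
M(\tD_{n-1})(1)[1]\to M(\tD_n)\to M(\tB_n)(n)[2n].\label{eq:SO2}
\end{gather}
They map to the corresponding triangles for $B_n$, and their long exact sequences are linear over the Chern classes.

\begin{prop}\label{pr:euler}
Let $n=2m\ge2$. Then $M(\tB_n)$ has finite type, and there is a map $\epsilon_m\colon M(\tB_n)\to\cE_m$ with the following properties.
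\begin{enumerate}
\item[(a)] $u\circ\epsilon_m=w_n$.
\item[(b)] The map $L_n\to h^*(\tB_n)$ factors through $A_n$. Together with $\epsilon_m$ it gives an isomorphism $\psi\colon A_n\oplus(P_n\otimes h^*\cE_m)\to h^*(\tB_n)$.
\item[(c)] In odd characteristic, $h^*(\tB_n;\Bbbk)$ is free over $P_n$ on $1$ and $\epsilon_m$.
\end{enumerate}
\end{prop}

Before proving the proposition we note what it gives.

\begin{proof}[Proof of Theorem~\ref{th:SO}]
It remains to treat $n=2m$. By Lemma~\ref{le:algebra}(c), choose homogeneous $f_i\in L_n$ such that the $f_i$, the $\beta f_i$ and the monomials of $P_n$ give a basis of $A_n$. Lift the $f_i$ to $H^{*,*}(B_n;\Z/2)$. These lifts, the monomials of $P_n$, and the products of those monomials with $\epsilon_m$ define a map from $M(\tB_n)$ to the stated sum. It is an equivalence by Proposition~\ref{pr:euler} and Lemma~\ref{le:test}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:euler}]
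For $m=1$ we have $\tB_2=B\Gm$ and $\cE_1=\Z(1)[2]$. Let $\epsilon_1$ be the first Chern class of the universal line bundle. The class $w_2$ lies in $\M^{2,2}\oplus\F_2\cdot\tau\epsilon_1$. It restricts on $B\mu_2$ to $a(a+\rho)=\tau b$, so it equals $\tau\epsilon_1$. Since $A_2=P_2$ and $c_2=-\epsilon_1^2$, parts (b) and (c) hold too.

Now let $n=2m\ge4$, and assume the proposition for $n-2$. Theorem~\ref{th:SO} then holds in ranks $n-1$ and $n-2$. So \eqref{eq:SO1} shows that $M(\tB_n^\circ)$ is a cell complex of finite type. The filtration \eqref{eq:filt}, formed over $\tB_n$, shows the same for $M(\tB_n)$.

\smallskip
\emph{Construction of $\epsilon_m$.} Part (a) for $n-2$ gives a commutative square, which we complete to a map of triangles:
\[ \xymatrix{
M(\tB_{n-2})\ar[r]\ar[d]_{\epsilon_{m-1}}&M(\tB_{n-1})\ar[r]\ar[d]^{w_{n-2}}&M(\tD_{n-1})\ar[d]^{\epsilon'}\\
\cE_{m-1}\ar[r]^-u&\Z/2(n-2)[n-2]\ar[r]&\cE_m(-1)[-1].
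} \]
There are no nonzero maps from any shift of $M(\tB_n)(n)$ to $\cE_m$, since the cells of $\cE_m$ have weight less than $n$. By \eqref{eq:SO2}, the map $\epsilon'(1)[1]$ extends uniquely to a map $\epsilon''\colon M(\tD_n)\to\cE_m$. Let $\epsilon_m$ be its composite with $M(\tB_n)\to M(\tD_n)$.

\smallskip
\emph{Proof of (a).} By Voevodsky's theorem and the five lemma, $H^{n,n}(\tD_n;\Z/2)$ is the relative \'etale cohomology of $\tB_{n-1}\to\tB_n$ in degree $n$. This map is the bundle of unit vectors. Its geometric fibre is an affine quadric with the mod $2$ cohomology of $S^{n-1}$. Since $\tB_n$ is connected, the group has order $2$.

The class $w_n$ vanishes on $\tB_{n-1}$. It is nonzero, as its restriction to $\tB_2^m$ is $\tau^m$ times a product of first Chern classes. So $w_n$ is the image of the nonzero element of $H^{n,n}(\tD_n;\Z/2)$, and it suffices to show that $u\epsilon''\ne0$.

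By the diagram and Lemma~\ref{le:F}(c), the restriction of $u\epsilon''$ to $M(\tB_{n-1})(1)[1]$ is
\[ \tau\,\beta w_{n-2}+(m-1)\rho\,w_{n-2}\in H^{n-1,n-1}(\tB_{n-1};\Z/2). \]
The classes $w_{n-2}$ and $\beta w_{n-2}$ are nonzero in $A_{n-1}=\bar L_{n-1}$, because their images in $\bar L_{n-2}$ are nonzero by Lemma~\ref{le:algebra}(b). So in the odd case of Theorem~\ref{th:SO} we may take $w_{n-2}$ as one of the $f_i$. The two classes are then part of an $\M$-basis, and the displayed element is nonzero.

\smallskip
\emph{Proof of (b).} The classes $w_1$ and $c_1$ vanish in $h^*(\tB_n)$ because the determinant is constant. The classes $w_n$ and $\beta w_n$ vanish there by (a), since $u$ induces zero on $h^*$. By Lemma~\ref{le:algebra}(b), the map from $L_n$ factors through $A_n$. So $\psi$ is defined.

By induction, $h^*(\tB_{n-1})\to h^*(\tB_{n-2})$ is the surjection $A_{n-1}\to A_{n-2}$ followed by the inclusion of a summand. Let $K$ be its kernel. We get an exact sequence
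\[ 0\to P_{n-2}\otimes h^*\cE_{m-1}\to h^*(\tD_{n-1})\to K\to0, \]
in which the first map has bidegree $(1,0)$. The space $K$ is spanned by the image of $\ker(L_{n-1}\to L_{n-2})=h^*(D_{n-1})$ and by the $P_{n-2}$-multiples of $w_{n-2}$ and $\beta w_{n-2}$. By the diagram, the $P_{n-2}$-span of the image of $(\epsilon')^*$ contains the left-hand term and maps onto those multiples. Hence this span and the image of $h^*(D_{n-1})$ together span $h^*(\tD_{n-1})$.

Now use \eqref{eq:SO1}. The map $L_n\to h^*(\tB_{n-1})$ is onto, so there is a short exact sequence
\[ 0\to h^*(\Sigma^{1,1}\tD_{n-1})\to h^*(\tB_n^\circ)\to A_{n-1}\to0. \]
The classes coming from $\Sigma^{1,1}D_{n-1}$ lie in the image of $h^*(B_n^\circ)=L_n/c_n$. By the previous paragraph, $\psi$ followed by restriction to $\tB_n^\circ$ is therefore onto. The Gysin sequence shows that $c_n$ is injective on $h^*(\tB_n)$, with cokernel $h^*(\tB_n^\circ)$. Since $\psi$ is $c_n$-linear, induction on the weight shows that $\psi$ is onto.

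It remains to count. The two short exact sequences give
\[ (1-y^n)[h^*(\tB_n)]=[A_{n-1}]+x\bigl([A_{n-1}]-[A_{n-2}]\bigr)+y\,[P_{n-2}][h^*\cE_{m-1}]. \]
On the other hand, \eqref{eq:rec}, \eqref{eq:E} and the identity $(1-y^n)[W_n]=x^2[W_{n-2}]$ give
\begin{align*}
(1-y^n)[A_n]&=[A_{n-1}]+x\bigl([A_{n-1}]-[A_{n-2}]\bigr)-x[W_{n-2}],\\
(1-y^n)[P_n][h^*\cE_m]&=y\,[P_{n-2}][h^*\cE_{m-1}]+x[W_{n-2}].
\end{align*}
So the source and target of $\psi$ have the same series, and $\psi$ is bijective.

\smallskip
\emph{Proof of (c).} In odd characteristic $h^*(\tB_{n-1};\Bbbk)=P_{n-2}$. By induction and the diagram, $h^*(\tD_{n-1};\Bbbk)$ is free over $P_{n-2}$ on $\epsilon'$. By \eqref{eq:SO1}, $h^*(\tB_n^\circ;\Bbbk)$ is free over $P_{n-2}$ on $1$ and $\epsilon_m$. These classes extend to $\tB_n$, and the Gysin sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:torsion}]
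The motives $\Z(q)[p]$ and $\Z/2(q)[p]$ have free mod $2$ cohomology, so all the torsion comes from $\cF_{m-1}$. We show inductively that $H^{*,*}(\cF_j;\Z/2)$ is the sum of its torsion and a free module on one class $g_j$ of degree $0$. We start with $g_0=1$.

The long exact sequence for $\cF_{j+1}$ is governed by the map $\M^2\to H^{*,*}(\cF_j;\Z/2)$ given by $(u_j,\beta u_j)$. In \'etale cohomology $\beta u_j=(j+1)\rho u_j$, and this determines $\beta u_j$ by Lemma~\ref{le:F}(b).

If $\rho=0$, then inductively $g_j$ has weight $j$ and $(u_j,\beta u_j)=(\tau g_j,0)$. The cokernel acquires the summand $(\M/\tau)g_j$. The kernel is free and gives $g_{j+1}$, of weight $j+1$.

If $F=\R$, then $\M=\F_2[\rho,\tau]$. For even $j$ the class $g_j$ has weight $j$, and $(u_j,\beta u_j)=(\tau g_j,\rho g_j)$. The cokernel acquires the summand $\F_2g_j$, and the Koszul relation gives $g_{j+1}$ in weight $j+2$. For odd $j$ we then have $(u_j,\beta u_j)=(g_j,0)$. No torsion is added, and $g_{j+1}$ has weight $j+1$. Twisting by $(m)[2m]$ gives the stated bidegrees.
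\end{proof}

\section{Finite orthogonal Grassmannians}\label{se:finite}

The base is again a field $F$ of characteristic not $2$, and cohomology now has coefficients in $\Z/2$. Theorem~\ref{th:mod2} gives the Whitney formula
\[ m_\lambda(E\perp E')=\sum m_\mu(E)\,m_\nu(E'), \]
where the sum is over all ways to divide the multiset of nonzero parts of $\lambda$ into $\mu$ and $\nu$. By induction on $|\lambda|$, the classes of $E'$ are polynomials in those of $E$ and $E\perp E'$.

The proof below stratifies the Grassmannian by the orbits of a parabolic subgroup. It lifts classes from the strata by the usual resolution of a degeneracy locus.

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Write $\A^N=\Lambda\oplus\Lambda^*\oplus F^\varepsilon$, with $\Lambda$ isotropic of dimension $d$. Let $X=\OGr_k(\A^N)$, with tautological bundle $W$. Call a class on an open subset of $X$ \dfn{tautological} if it comes from $B_k$. By the Whitney formula, $W$ and $W^\perp$ define the same ring of tautological classes.

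\smallskip
\emph{The strata.} At a point of $X$, put $r=\dim(W\cap\Lambda)$ and $l=\dim(W^\perp\cap\Lambda)$. The space $W\cap\Lambda^\perp$ has dimension $k-d+l$, and it contains $W\cap\Lambda$ with codimension at most $\varepsilon$. So either $l=d-k+r$, or else $\varepsilon=1$ and $l=d-k+r+1$. The second case is the first case for $W^\perp$.

The pair $(r,l)$ is therefore determined by $e=r+l$. Let $X_e$ be the open set where $r+l\le e$, and put $Z=X_e\setminus X_{e-1}$. By symmetry we may assume that $Z$ falls under the first case. Then $\dim(W\cap\Lambda)\le r$ on $X_e$, with equality exactly on $Z$.

Let $\pi\colon\Gr_r(W)\to X_e$ be the Grassmann bundle, with universal subbundle $K$. The zero scheme of $K\to\A^N/\Lambda$ is open in a Grassmann bundle over $\Gr_r(\Lambda)$. It is smooth of the expected codimension $r(N-d)$, so its class is $c_r(K^*)^{N-d}$. On it $K=W\cap\Lambda$, so $\pi$ embeds it as a closed subscheme with support $Z$. We give $Z$ this scheme structure. Its codimension in $X_e$ is $r(N-d)-r(k-r)=r(l+\varepsilon)$.

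\smallskip
\emph{The cohomology of a stratum.} On $Z$ we have $W\cap\Lambda^\perp=K$. So $W/K$ is the graph of a map $\varphi\colon J\to\Lambda/K\oplus F^\varepsilon$, where $J\subseteq\Lambda^*$ has rank $k-r$. The space $W$ is nondegenerate precisely when $J\to K^*$ is onto and the induced form on its kernel $J'\cong(W\cap K^\perp)/K$ is nondegenerate. The bundle $J'\subseteq(\Lambda/K)^*$ has rank $s=k-2r$, and $r+l+s=d$.

Given $K$ and $J'$, the possible $J$ form an affine space. Given also $J$ and the $F^\varepsilon$-component of $\varphi$, the form on $J'$ is an affine function of the $\Lambda/K$-component. This function is onto the space of symmetric forms, because $2$ is invertible. So $Z$ is an iterated affine bundle over $U(J')$, which lies over the partial flag variety of pairs $(K,J')$.

By Proposition~\ref{pr:relative}, $H^{*,*}(Z)$ is free over $\M$, with a basis counted by
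\[ \frac{(y)_d}{(y)_r(y)_l(y)_s}\cdot(y)_s[L_s]. \]
As an algebra it is generated by the Chern classes of $K$ and the characteristic classes of $J'$. On the affine bundle of splittings of $W\to K^*$, the form $W$ is the orthogonal sum of $J'$ and the hyperbolic form on $K$. The classes of the latter come from $BGL_r$. By the Whitney formula, $H^{*,*}(Z)$ is generated by the Chern classes of $K$ and the tautological classes.

\smallskip
\emph{The induction.} Let $i\colon Z\to X_e$ be the inclusion. Every class on $Z$ is the restriction of a polynomial $g$ in the Chern classes of $K$ with tautological coefficients, and
\[ i_*(g|_Z)=\pi_*\bigl(g\cdot c_r(K^*)^{N-d}\bigr). \]
The map $\pi_*$ is linear over $H^{*,*}(X_e)$, and it sends polynomials in the Chern classes of $K$ to polynomials in those of $W$. So the image of $i_*$ is tautological.

Suppose that all classes on $X_{e-1}$ are tautological. Then $H^{*,*}(X_e)\to H^{*,*}(X_{e-1})$ is onto, and the localization sequence is short exact. Hence all classes on $X_e$ are tautological. Induction on $e$ proves surjectivity, freeness, and the formula for the basis. The second sum in the formula comes from the strata that fall under the first case for $W^\perp$.

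\smallskip
\emph{The kernel.} The split form is $\langle1,-1\rangle^{\perp d}\perp\langle1\rangle^{\perp\varepsilon}$, so the divisibility relations hold on $X$. After inverting $\tau$ we have $b=\tau^{-1}a(a+\rho)$, and $H^{*,*}(B_k)$ becomes the polynomial ring on $w_1,\dots,w_k$. Its quotient by the relations is the algebra of monic degree $k$ factors of a monic polynomial of degree $N$. This is free of rank $\binom Nk$ over $\M[\tau^{-1}]$.

The rank of $H^{*,*}(X)$ is the coefficient of $t^k$ in $(1+2t+t^2)^d(1+t)^\varepsilon$, which is also $\binom Nk$. So the surjection between these two modules is bijective after inverting $\tau$. Since $H^{*,*}(X)$ has no $\tau$-torsion, the kernel is the stated saturation.
\end{proof}

\section{An example and two connections}\label{se:connections}

\begin{ex}
The motive $\cF_1$ is the fibre of $\tau\colon\Z\to\Z/2(1)$. Theorem~\ref{th:SO} gives
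\[ M(BSO_4)\simeq P_4\otimes\bigl(\Z\oplus\cF_1(2)[4]\bigr)\ \oplus\ T\Bigl(\frac{x^2+xy^2+x^2y^2+x^3y^3}{(1-y^2)(1-y^3)(1-y^4)}\Bigr). \]
The proof of Corollary~\ref{co:torsion} shows that $w_4$ is divisible by $\tau$ when $-1$ is a square, but not over $\R$. The second statement can be checked directly: the real form $\langle-1,-1,-1,-1\rangle$ has trivial determinant and $w_4=\rho^4$.
\end{ex}

\subsection{Equivariant Grassmannians}
Taking complex points defines a monoidal, colimit-preserving functor from motivic spectra over $\R$ to $\Z/2$-equivariant spectra. It sends $H\Z/2$ to the Eilenberg--MacLane spectrum of the constant Mackey functor \cite[Theorem 4.17]{HO}. It sends $B_n$ to the Grassmannian $\Gr_n(\mathcal U)$ of a complete universe \cite[\S9]{D}. Applying it to \eqref{eq:split} and repeating the proof of Theorem~\ref{th:mod2} gives the main theorem of \cite{D}.

In the other direction, the generators and relations for the ring of invariants worked out in \cite{D} are purely algebraic. They therefore describe $H^{*,*}(B_n;\Z/2)$ over every base $S$ as above. In characteristic $2$ we have $\rho=\tau=0$, and this ring is $\M\otimes L_n$.

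\subsection{Hermitian $K$-theory}
Suppose that $2$ is invertible on $S$. Schlichting and Tripathi show that $\Z\times BO$ represents Hermitian $K$-theory, where $BO$ is the colimit of the $B_{2m}$ under adding hyperbolic planes \cite[Theorem 1.1]{ST}. All cells of $D_n$ have weight at least $n$. Adding $\langle-1\rangle$ is conjugate to adding $\langle1\rangle$, by rescaling the form. Hence
\[ H^{p,q}(BO;A)\cong H^{p,q}(B_{2m};A)\qquad\text{for }2m\ge q \]
and any coefficient group $A$. Theorems~\ref{th:mod2} and~\ref{th:O} thus classify all unstable maps from the Hermitian $K$-theory space to motivic Eilenberg--MacLane spaces.

\end{document}
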